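\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quark mass matrices and the unitarity triangle \\
in magnetized orbifold models with one Higgs pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a magnetized $T^2/Z_2$ model with localized Fayet-Iliopoulos terms and only one pair of Higgs zero-modes.
We derive the quark mass matrices from normalized wavefunctions, and prove that they can reproduce the six masses, the three mixing angles and the CP phase exactly.
The only source of CP violation is the complex structure modulus $\tau$.
One unitarity triangle agrees within 1\% with the triangle of the Jacobi identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, which fixes $\tau\simeq-0.42+1.15i$.
In an extension with Dirac neutrinos, a leptonic unitarity triangle has the same shape.
That leads to the normal ordering, $\sin\theta_{13}=0.145\pm0.006$ and $\delta_{\rm CP}\simeq257^\circ$.
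\end{abstract}

\maketitle

\section{Introduction}

In superstring theory and higher dimensional gauge theory, Yukawa couplings are overlap integrals on a compact space.
Hence, one may hope to trace fermion masses and mixing angles back to geometry.

Tori with magnetic flux are a good place to test this idea \cite{Bachas,CIM}.
They give chiral fermions in several generations, and their wavefunctions are known.
The same is true of magnetized orbifolds \cite{AKO,ACKO}.

Realistic quark mass matrices on magnetized orbifolds have been obtained with several Higgs pairs, typically five, whose vacuum expectation values (VEVs) serve as fit parameters \cite{GFN,Class,CP1,CP2,Hoshiya}.
Models with one Higgs pair have been much less successful \cite{Fujimoto}.
To our knowledge, the closest result is that of Ref.~\cite{Blowup}, where the fixed points are blown up with unequal radii and one of five Higgs pairs is selected.
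It gives roughly the right mass hierarchy, but $|V_{cb}|=0.27$ and no CP phase.
The textures allowed for a single Higgs mode were recently classified in Ref.~\cite{Textures}.

Operators at the fixed points offer another route \cite{BP,LocalFlux}.
In particular, localized Fayet-Iliopoulos (FI) terms can confine zero-modes to the fixed points \cite{LNZ}.
Abe, Kobayashi, Takada, Tamba and Tatsuishi combined such terms with bulk flux \cite{Source}.
They assumed that each mass matrix is a sum of fixed point values of wavefunctions with free coefficients, and obtained the right orders of $m_c/m_t$, $m_u/m_t$, $m_s/m_b$ and $V_{cb}$.
A tension remained between $m_d/m_b$ and $V_{us}$, and the CP phase was not computed.

In this paper, we replace that Ansatz by a computation which includes the kinetic terms and the finite width of the FI terms.
We choose fluxes for which each Higgs field has a single zero-mode, and we allow independent FI coefficients at the four fixed points.
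Then there is no flavor-dependent coupling and no Higgs direction to choose.
We show that all ten observables of the quark sector can nevertheless be realized exactly.
We also find the relation
\begin{equation}
V_{ud}V_{td}^*:V_{us}V_{ts}^*:V_{ub}V_{tb}^*\simeq\vartheta_4^4:-\vartheta_3^4:\vartheta_2^4 ,
\label{eq:main}
\end{equation}
between the Cabibbo-Kobayashi-Maskawa (CKM) matrix and the theta constants of the torus, with an error bound independent of the FI coefficients.
Since quarks and leptons live on the same torus, this relation can be tested.

Two of the ingredients are known from other settings.
Hierarchies from FI terms and wavefunction normalization appear in five dimensions \cite{KT,AHK}.
Hierarchies from the Taylor expansion of wavefunctions in a small region appear in vortex models and in F-theory \cite{LT,HV}.

The model is defined in Sec.~\ref{sec:setup}.
In Sec.~\ref{sec:quark}, we derive Eq.~(\ref{eq:main}) and solve for the quark masses and mixing.
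Leptons are treated in Sec.~\ref{sec:lepton}, and we conclude in Sec.~\ref{sec:conclusion}.
Appendix \ref{sec:append} contains the estimates of wavefunctions.

\section{Magnetized orbifold models with localized FI terms}
\label{sec:setup}

As in Ref.~\cite{Source}, we work at tree level in a supersymmetric theory whose flavor structure comes from one two-dimensional orbifold.
Other compact directions, if present, contribute only overall factors.

\subsection{Torus with magnetic flux}

We identify $z\sim z+1\sim z+\tau$, and write $\tau_2={\rm Im}\,\tau$.
Integrals are taken over the torus with $d^2z=d{\rm Re}z\,d{\rm Im}z$.
The zero-modes of a field which feels $M\geq0$ units of flux satisfy \cite{CIM}
\begin{equation}
\left(\bar\partial+\frac{\pi M}{2\tau_2}z\right)\psi=0,
\label{eq:zero}
\end{equation}
\begin{equation}
\psi(z+1)=e^{i\pi M{\rm Im}z/\tau_2}\psi(z),\qquad
\psi(z+\tau)=e^{i\pi M{\rm Im}(\bar\tau z)/\tau_2}\psi(z).
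\label{eq:bc}
\end{equation}

\subsection{$T^2/Z_2$ orbifold}

We keep the modes which are even under $z\to-z$.
There is one such mode for $M=0$, the constant, and there are three for $M=4$ \cite{AKO}.
We label the fixed points as\footnote{
Eq.~(\ref{eq:bc}) gives $\psi(z_2)=(-1)^M\psi(-z_2)$.
Thus, even modes with $M=5$ vanish at $z_2$ for every $\tau$.
Ref.~\cite{Source} suggested removing its tension with the help of a term from this point at ${\rm Re}\,\tau\neq0$, but that term is absent.}
\begin{equation}
z_0=0,\qquad z_1=\frac{\tau}{2},\qquad z_2=\frac{1+\tau}{2},\qquad z_3=\frac12 .
\end{equation}
Below, $I,J,K$ run over $1,2,3$, and they are in cyclic order when all three appear together.

We use the Weierstrass functions $\wp$ and $\sigma$ with periods $1$ and $\tau$, and the theta constants $\vartheta_k=\vartheta_k(0|\tau)$.
(See Ref.~\cite{WW} for the standard identities.)
The values $e_I=\wp(z_I)$ add up to zero, and their differences $\Delta_I=e_J-e_K$ are
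\begin{equation}
(\Delta_1,\Delta_2,\Delta_3)=\pi^2\left(-\vartheta_4^4,\ \vartheta_3^4,\ -\vartheta_2^4\right).
\end{equation}
These three complex numbers form a triangle, which we call the Jacobi triangle.

With the Eisenstein series $E_2$, we define $\hat G_2=\pi^2E_2(\tau)/3-\pi/\tau_2$ and
\begin{equation}
\tilde\sigma(z)=e^{-\hat G_2z^2/2}\sigma(z)=e^{\pi z^2/2\tau_2}\,\frac{\vartheta_1(z|\tau)}{\vartheta_1'(0|\tau)},
\qquad
\varphi_I(z)=\tilde\sigma(z)^2\left(\wp(z)-e_I\right).
\end{equation}
Each $\varphi_I$ is even and entire.
A convenient basis of the even modes with $M=4$ is
\begin{equation}
\Psi_I(z)=e^{-2\pi|z|^2/\tau_2}f_I(z),\qquad f_I=\varphi_J\varphi_K .
\end{equation}
Indeed, $\Psi_I$ solves Eq.~(\ref{eq:zero}).
It also satisfies Eq.~(\ref{eq:bc}), because it is an elliptic function times $e^{4\pi iz{\rm Im}z/\tau_2}\vartheta_1(z|\tau)^4$.
At the fixed points, we have
\begin{equation}
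\Psi_I(0)=1,\qquad \Psi_I(z_I)\neq0,\qquad \Psi_I(z_J)=0\quad(J\neq I).
\label{eq:values}
\end{equation}

\subsection{Localized FI terms}

The FI term at a fixed point consists of $\delta^2(z-z_a)$ and $\partial\bar\partial\delta^2(z-z_a)$ \cite{LNZ,Source}.
It is enough for us to use the second kind,
\begin{equation}
\xi=\sum_{a=0}^3\xi''_a\,\partial\bar\partial\delta^2(z-z_a),
\end{equation}
which carries no net flux.
In the supersymmetric background, $\bar\partial$ in Eq.~(\ref{eq:zero}) is replaced by $\bar\partial-\bar\partial\ln\phi$.
Here $\ln\phi$ is proportional to the charge of the field times $\sum_a\xi''_a\delta^2(z-z_a)$ \cite{LNZ}.
Hence, every zero-mode is multiplied by $\phi$.

Following Ref.~\cite{LNZ}, we spread each delta function uniformly over a small disc $D_a$ around $z_a$.
Then $\phi$ is a positive constant on each disc, and $\phi=1$ elsewhere.
We take the radius $\epsilon$ for $D_0$, and the radius $\epsilon'$ for $D_{1,2,3}$.

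\subsection{Model with one Higgs pair}

We assign $M=4$ to the quarks $Q$, $u_R$ and $d_R$, and $M=0$ to $H_u$ and $H_d$.
Thus, there are three generations and one Higgs pair.
The wavefunction of $Q$ enters the Yukawa integrals through its complex conjugate, and gauge invariance requires
\begin{equation}
\phi_Q=\phi_u\phi_{H_u}=\phi_d\phi_{H_d}.
\label{eq:gauge}
\end{equation}
We use three U(1) symmetries.
The first acts equally on all quarks, the second on $u_R$ and $H_u$, and the third on $d_R$ and $H_d$.
We choose their FI terms as in Table \ref{tab:phi}.
All the parameters there are positive, and the FI coefficients are proportional to the logarithms of the entries.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
 & $D_0$ & $D_I$ & elsewhere \\ \hline\hline
$\phi_Q^2$ & $1$ & $N/\left(\pi\epsilon'^2u_I^2|\Psi_I(z_I)|^2\right)$ & $1$ \\ \hline
$\phi_{H_u}^2$ & $a_0/N$ & $1$ & $1$ \\ \hline
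$\phi_{H_d}^2$ & $1$ & $\mu_I^2$ & $1$ \\ \hline
\end{tabular}
\caption{Profiles due to the FI terms, where $a_0=\int_{D_0}d^2z\,e^{-4\pi|z|^2/\tau_2}$.}
\label{tab:phi}
\end{table}

In the basis $u_I\Psi_I\phi_f/\sqrt N$, the kinetic matrices for $f=Q,u,d$ are
\begin{equation}
Z^{f}_{IJ}=\frac{u_Iu_J}{N}\int d^2z\,\overline{\Psi_I}\,\Psi_J\,\phi_f^2 .
\end{equation}
By Eq.~(\ref{eq:gauge}), the overlap of a doublet, a singlet and $\phi_{H_f}$ is just $Z^Q_{IJ}$.
After canonical normalization, the matrices in ${\cal L}=-\bar Q_LM^{(f)}f_R$ are therefore
\begin{equation}
M^{(f)}=g_fv_f\left(\frac{\tau_2}{\int d^2z\,\phi_{H_f}^2}\right)^{1/2}(Z^Q)^{1/2}(Z^f)^{-1/2},\qquad f=u,d.
\label{eq:exactM}
\end{equation}
Here, $v_f$ is the Higgs VEV and $g_f$ is the flavor-universal Yukawa coupling in the absence of FI terms.

Now we take the limit of strong localization, $N\to\infty$ and $\epsilon'\to0$, with the other parameters fixed.
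We will return to finite $N$ and $\epsilon'$ in Sec.~\ref{sec:fit}.
Only the discs contribute to $Z^f$ in this limit, and Eq.~(\ref{eq:values}) gives
\begin{equation}
Z^Q\to1,\qquad Z^d\to{\rm diag}(\mu_I^{-2}),\qquad Z^u\to1+X,\qquad
X_{IJ}=u_Iu_J\langle\overline{f_I}f_J\rangle .
\end{equation}
The bracket denotes the normalized average over $D_0$ with the weight $e^{-4\pi|z|^2/\tau_2}$.
The convergence is uniform on compact sets of parameters.
Thus, we obtain
\begin{equation}
M^{(d)}=g_dv_d\,{\rm diag}(\mu_1,\mu_2,\mu_3),\qquad
M^{(u)}=m_0\,(1+X)^{-1/2},
\label{eq:M}
\end{equation}
where $m_0=g_uv_u\sqrt{\tau_2/(\tau_2-\pi\epsilon^2)}$.
There are ten real parameters, $g_dv_d\mu_I$, $u_I$, $m_0$, $\epsilon$, ${\rm Re}\,\tau$ and $\tau_2$.

It is essential to keep $\epsilon$ finite.
If all four discs were replaced by points, every $Z^f$ would be real by Eq.~(\ref{eq:values}), and there would be no CP phase for any $\tau$.

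\section{Quark mass matrices}
\label{sec:quark}

We take $\mu_1<\mu_2<\mu_3$, so that $I=1,2,3$ correspond to $d,s,b$.
The CKM matrix $V$ and the up-sector masses are then given by
\begin{equation}
X=V^\dagger\,{\rm diag}(x_u,x_c,x_t)\,V,\qquad m_i=\frac{m_0}{\sqrt{1+x_i}},\qquad x_u\geq x_c\geq x_t>0 .
\label{eq:diag}
\end{equation}
All numerical bounds below refer to the region
\begin{equation}
|{\rm Re}\,\tau|\leq\frac12,\qquad 1.1\leq\tau_2\leq1.2,\qquad \epsilon\leq0.07,
\label{eq:region}
\end{equation}
which will turn out to contain the solution.
They hold for arbitrary $u_I>0$.

\subsection{Unitarity triangle}

Let $\kappa_n=\langle|z|^{4n}\rangle$.
The weight decreases with $|z|$, and its logarithm varies by $4\pi\epsilon^2/\tau_2<0.056$ on $D_0$.
Comparing it with a constant weight, we find
\begin{equation}
e^{-0.056}\,\frac{\epsilon^{4n}}{2n+1}\leq\kappa_n\leq\frac{\epsilon^{4n}}{2n+1},\qquad
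\frac{\kappa_2}{\kappa_1}\leq\frac35\,\epsilon^4 .
\label{eq:kappa}
\end{equation}
In Appendix \ref{sec:append}, we show that the principal minors of $X$ factorize as
\begin{align}
X_{II}&=u_I^2\,\Gamma_I, & 1&\leq\Gamma_I\leq1.0023,\nonumber\\
X_{JJ}X_{KK}-|X_{JK}|^2&=\kappa_1\,u_J^2u_K^2|\Delta_I|^2\,\Gamma'_I, & 1&\leq\Gamma'_I\leq1.0088,\label{eq:minors}\\
\det X&=\kappa_1\kappa_2\,|u_1u_2u_3\Delta_1\Delta_2\Delta_3|^2\,\Gamma'', & 1&\leq\Gamma''\leq1.0009,\nonumber
\end{align}
where the factors $\Gamma$ depend only on $\tau$ and $\epsilon$.
We also show that $|\Delta_I|<12.7$.

To pass from minors to eigenvectors, we use a simple fact.
Let $B$ be a positive Hermitian matrix with $|B_{IJ}|^2\geq(1-s)B_{II}B_{JJ}$ for all $I,J$, where $s<1/2$.
Then its largest eigenvalue $b$ is nondegenerate, and the corresponding unit eigenvector $v$ satisfies
\begin{equation}
(1-s)\,{\rm tr}B\leq b\leq{\rm tr}B,\qquad (1-2s)B_{II}\leq b|v_I|^2\leq B_{II}.
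\label{eq:lemma}
\end{equation}
To prove this, we normalize ${\rm tr}B=1$.
The assumption gives $(B^2)_{II}\geq(1-s)B_{II}$.
Summing over $I$, we obtain $b\geq{\rm tr}B^2\geq1-s$, so the other eigenvalues are at most $s$.
The spectral decomposition then gives $(B^2)_{II}\leq b|v_I|^2+sB_{II}$, which proves the second lower bound.
The upper bounds follow from positivity.

We apply this to $X$ and $X^{-1}$.
Note that the principal minor of $X^{-1}$ with indices $J,K$ equals $X_{II}/\det X$.
From Eqs.~(\ref{eq:kappa}) and (\ref{eq:minors}), we find
\begin{align}
1-\frac{|X_{JK}|^2}{X_{JJ}X_{KK}}&=\kappa_1|\Delta_I|^2\frac{\Gamma'_I}{\Gamma_J\Gamma_K}<0.0014,\nonumber\\
1-\frac{|(X^{-1})_{JK}|^2}{(X^{-1})_{JJ}(X^{-1})_{KK}}&=\frac{\kappa_2}{\kappa_1}|\Delta_I|^2\frac{\Gamma_I\Gamma''}{\Gamma'_J\Gamma'_K}<0.0024 .
\label{eq:s}
\end{align}
Hence, $x_u$ and $x_t$ are nondegenerate, and
\begin{equation}
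0.9972\leq\frac{x_u|V_{uI}|^2}{X_{II}}\leq1,\qquad
0.9952\leq\frac{|V_{tI}|^2}{x_t(X^{-1})_{II}}\leq1 .
\label{eq:rows}
\end{equation}
The parameters $u_I$ cancel in the product
\begin{equation}
X_{II}(X^{-1})_{II}=\frac{|\Delta_I|^2\,\Gamma_I\Gamma'_I}{\kappa_2|\Delta_1\Delta_2\Delta_3|^2\,\Gamma''}.
\end{equation}
Thus, the sides $T_I=V_{uI}V_{tI}^*$ of the unitarity triangle $T_1+T_2+T_3=0$ satisfy
\begin{equation}
0.9924\leq\frac{|T_I|^2}{C\,|\Delta_I|^2\,\Gamma_I\Gamma'_I}\leq1,
\label{eq:sides}
\end{equation}
with a constant $C$ common to $I=1,2,3$.
Since $1\leq\Gamma_I\Gamma'_I<1.0112$, we arrive at
\begin{equation}
\left|\,\ln\left|\frac{T_I}{T_J}\right|-\ln\left|\frac{\Delta_I}{\Delta_J}\right|\,\right|<0.0095 .
\label{eq:triangle}
\end{equation}
{\it The ratios of the sides of the unitarity triangle agree with those of the Jacobi triangle within 1\%, for all $u_I$ and $\mu_I$.}

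The two triangles also have the same orientation, provided that the longest side of the Jacobi triangle is less than 99\% of the sum of the other two.
To see this, we decrease $\epsilon$ to zero at fixed $\tau$ and $u_I$.
By Eq.~(\ref{eq:triangle}), the unitarity triangle never degenerates, so its orientation does not change.
In the limit, $X_{IJ}\to u_Iu_J$ and hence $V_{uI}\propto u_I$.
Next we expand $\sum_IV_{tI}^*u_If_I=\sum_nc_nz^{2n}$.
Then $\sum_n\kappa_n|c_n|^2=x_t={\cal O}(\epsilon^8)$, so that $c_0,c_1\to0$.
Because $f_I=1+(e_I-2\hat G_2)z^2+\cdots$, this means $\sum_IT_I=\sum_Ie_IT_I=0$.
That is, $T_I\propto\Delta_I$ in the limit, which completes the derivation of Eq.~(\ref{eq:main}).

\subsection{Masses and mixing angles}
\label{sec:fit}

We describe the quark sector by the ten positive numbers
\begin{equation}
O=\left(m_d,m_s,m_b,m_u,m_c,m_t;\ \left|\frac{V_{us}}{V_{ud}}\right|,\left|\frac{V_{ub}}{V_{ud}}\right|,\left|\frac{T_1}{T_2}\right|,\left|\frac{T_3}{T_2}\right|\right).
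\end{equation}
The last four, together with the orientation of the triangle, determine $V$ up to rephasing.
Indeed, they fix the first row, the third row follows from $V_{tI}^*\propto T_I/V_{uI}$, and the second row follows from unitarity.

First, we invert the mass matrices approximately.
Let $\hat O$ be trial values of the observables, with masses $\hat m_i$ and a unitary matrix $\hat V$ of the observed orientation.
We write $\Pi_i=|\hat V_{id}\hat V_{is}\hat V_{ib}|$ and $\hat x_i=m_0^2/\hat m_i^2-1$.
We choose $g_dv_d\mu_I=(\hat m_d,\hat m_s,\hat m_b)$, and determine $\tau$, $m_0$, $\epsilon$ and $u_I$, in this order, from
\begin{align}
\lambda(\tau)\equiv\frac{\vartheta_2^4}{\vartheta_3^4}&=-\frac{\hat V_{ub}\hat V_{tb}^*}{\hat V_{us}\hat V_{ts}^*}, &
\hat x_u\hat x_t&=\frac95\,\frac{\Pi_t^2}{\Pi_u^2}\,\hat x_c^2,\nonumber\\
\epsilon^2&=\sqrt{\frac{3\hat x_c}{\hat x_u}}\ \frac{|\hat V_{tb}|}{|\Delta_3\hat V_{ud}\hat V_{us}|}, &
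u_I&=\sqrt{\hat x_u}\,|\hat V_{uI}| .
\label{eq:inverse}
\end{align}
The second equation, divided by $m_0^4$, is quadratic in $m_0^{-2}$.
The difference of its two sides is negative at $m_0=\hat m_t$, and it is positive at $m_0=\infty$ if
\begin{equation}
R\equiv\frac{\hat m_u\hat m_t}{\hat m_c^2}\,\frac{\Pi_t}{\Pi_u}<\frac{\sqrt5}{3}.
\label{eq:R}
\end{equation}
In that case, there is exactly one root with $m_0>\hat m_t$, and it depends continuously on $\hat O$.

We now bound the difference between $\hat O$ and the true observables $O(\hat O)$ at these parameters.
The first equation in (\ref{eq:inverse}) means $|\Delta_I|=S|\hat V_{uI}\hat V_{tI}|$ with a common $S$.
The third then reads $\hat x_c/\hat x_u=\epsilon^4S^2\Pi_u^2/3$.
It follows that
\begin{align}
\sum_Iu_I^2&=\hat x_u,\qquad
\frac{\epsilon^4}{3}\sum_Iu_J^2u_K^2|\Delta_I|^2=\hat x_u\hat x_c,\nonumber\\
\frac{\epsilon^{12}}{15}\,|u_1u_2u_3\Delta_1\Delta_2\Delta_3|^2&=\hat x_u\hat x_c\hat x_t .
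\label{eq:hat}
\end{align}
On the other hand, Eqs.~(\ref{eq:lemma}) and (\ref{eq:s}) give
\begin{equation}
0.9986\leq\frac{x_u}{{\rm tr}X}\leq1,\qquad
0.9976\leq\frac{x_ux_c}{\det X\ {\rm tr}X^{-1}}\leq1,\qquad x_ux_cx_t=\det X,
\end{equation}
where $\det X\ {\rm tr}X^{-1}$ is the sum of the $2\times2$ principal minors.
Combining these with Eqs.~(\ref{eq:kappa}), (\ref{eq:minors}) and (\ref{eq:hat}), we obtain
\begin{equation}
\left|\ln\frac{x_u}{\hat x_u}\right|<0.003,\qquad
\left|\ln\frac{x_c}{\hat x_c}\right|<0.061,\qquad
\left|\ln\frac{x_t}{\hat x_t}\right|<0.065 .
\end{equation}
By Eq.~(\ref{eq:diag}), the errors in $\ln m_i$ are at most half of these.
The errors in the mixing ratios are bounded by Eqs.~(\ref{eq:minors}), (\ref{eq:rows}) and (\ref{eq:triangle}).
Altogether, we have
\begin{equation}
\left|\ln O_k(\hat O)-\ln\hat O_k\right|<
\begin{cases}0.033 & \text{for the six masses},\\ 0.0095 & \text{for the four mixing ratios}.\end{cases}
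\label{eq:error}
\end{equation}

Next, we insert the data.
We use the same mass ratios at 1 TeV as Ref.~\cite{Source}, taken from Refs.~\cite{Xing,Antusch},
\begin{equation}
\frac{m_u}{m_t}=7.3\times10^{-6},\quad \frac{m_c}{m_t}=3.5\times10^{-3},\quad
\frac{m_d}{m_b}=1.0\times10^{-3},\quad \frac{m_s}{m_b}=1.9\times10^{-2}.
\end{equation}
The CKM parameters are $s^q_{12}=0.22501$, $s^q_{23}=0.04183$, $s^q_{13}=0.003732$ and $\delta_q=1.147$ \cite{PDG}.
They give
\begin{equation}
Y\equiv-\frac{V_{us}V_{ts}^*}{V_{ub}V_{tb}^*}
=(s^q_{12})^2+\frac{s^q_{12}c^q_{12}s^q_{23}}{c^q_{23}s^q_{13}}\,e^{i\delta_q}=1.062+2.242i .
\label{eq:Y}
\end{equation}
Thus, $\lambda=1/Y=0.173-0.364i$, and the sides are in the ratio $0.90:1:0.40$.
We use the expansion
\begin{equation}
i\pi\tau=\ln\frac{\lambda}{16}+\frac{\lambda}{2}+\frac{13\lambda^2}{64}+\frac{23\lambda^3}{192}+\cdots .
\label{eq:nome}
\end{equation}
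For $\hat O=O^{\rm exp}$, we then find $R=0.26$, $|\Delta_3|=4.2$ and\footnote{
Reversing all fluxes conjugates the mass matrices and changes only the sign of ${\rm Re}\,\tau$.}
\begin{equation}
\tau=-0.42+1.15i,\qquad \epsilon=0.063,\qquad \frac{m_t}{m_0}=0.94,\qquad \ln u_I=(11.9,\ 10.4,\ 6.3).
\label{eq:solution}
\end{equation}

Finally, we remove the remaining error.
Let ${\cal B}$ be the closed box in the variables $\ln\hat O_k$, centered at the data, with half-width $0.04$ for the masses and $0.01$ for the mixing ratios.
In this box, $|\lambda|$ and $|1-\lambda|$ vary by 1\%.
Hence, $\lambda$ moves by less than $0.015$, and $\tau$ by less than $0.02$ according to Eq.~(\ref{eq:nome}).
The ratios $\hat m_u/\hat m_c$ and $\hat m_u\hat m_t/\hat m_c^2$ grow at most by $e^{0.08}$ and $e^{0.16}$, and we find $\epsilon^2<0.0047$ and $R<0.35$.
Thus, the conditions (\ref{eq:region}) and (\ref{eq:R}) hold throughout ${\cal B}$.
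By Eq.~(\ref{eq:error}), the continuous map
\begin{equation}
\ln\hat O\ \longmapsto\ \ln O^{\rm exp}+\ln\hat O-\ln O(\hat O)
\label{eq:map}
\end{equation}
sends ${\cal B}$ into its interior.
Brouwer's theorem states that every continuous map of a closed box into itself has a fixed point.
At that point, $O(\hat O)=O^{\rm exp}$.
The triangle has the observed orientation by the argument of the previous subsection.

The same argument applies to the matrices (\ref{eq:exactM}) before the limit is taken.
They converge uniformly on ${\cal B}$ to Eq.~(\ref{eq:M}), whose masses are nondegenerate.
Hence, the observables converge uniformly, and the map (\ref{eq:map}) still sends ${\cal B}$ into itself.
{\it For all sufficiently large $N$ and small $\epsilon'$, there are parameters for which the six quark masses, the three mixing angles and the CP phase take exactly the experimental values.}
These parameters are given by Eq.~(\ref{eq:inverse}) at a point of ${\cal B}$, so they are close to Eq.~(\ref{eq:solution}).
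The proof works for any other data set, for example at another scale, whose box satisfies Eqs.~(\ref{eq:region}) and (\ref{eq:R}) and stays away from degenerate triangles and degenerate masses.

There is no tension between $m_d/m_b=\mu_1/\mu_3$ and $|V_{us}/V_{ud}|\simeq u_2/u_1$, since they come from different U(1) symmetries.
No cancellation between large terms is needed, and the FI coefficients are only logarithms of the hierarchies.
Also, the top Yukawa coupling is automatically close to $g_u$.

\section{Lepton mass matrices}
\label{sec:lepton}

In the quark sector, Eq.~(\ref{eq:main}) only measures $\tau$.
It becomes a prediction when leptons are placed on the same orbifold.

We assign $M=4$ to the leptons, and localize them as in Table \ref{tab:phi} with their own parameters $u_I$.
We make two further assumptions.
First, the neutrinos have Dirac masses from $H_u$, with a small overall coupling due to the other compact directions.
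(See e.g. Ref.~\cite{Sumita}.)
Second, the charged leptons couple to their own doublet $H_e$, with one zero-mode of the same type as $H_d$.
The latter is needed because $H_d$ would give them the mass ratios of the down-sector quarks.
We neglect the running of mixing angles.

Then Eq.~(\ref{eq:M}) holds for leptons with the same $\tau$ and $\epsilon$.
The lepton mixing matrix $U_{Ii}$ replaces $V_{iI}^*$, and the lightest and heaviest neutrinos replace $u$ and $t$.
The factors $\Gamma$ in Eq.~(\ref{eq:sides}) are common to both sectors.
Therefore, the quark and lepton triangles have the same orientation, and the ratios of their sides agree within 0.8\%.

In the standard parametrization, we have
\begin{equation}
-\frac{U_{\mu1}^*U_{\mu3}}{U_{e1}^*U_{e3}}=s_{23}^2+\frac{s_{12}s_{23}c_{23}}{c_{12}s_{13}}\,e^{i\delta_{\rm CP}},\qquad
-\frac{U_{\mu2}^*U_{\mu3}}{U_{e2}^*U_{e3}}=s_{23}^2-\frac{c_{12}s_{23}c_{23}}{s_{12}s_{13}}\,e^{i\delta_{\rm CP}}.
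\label{eq:PMNS}
\end{equation}
We use the fit of Ref.~\cite{NuFIT} with atmospheric data,
\begin{equation}
s_{12}^2=0.308^{+0.012}_{-0.011},\qquad s_{23}^2=0.470^{+0.017}_{-0.013},\qquad s_{13}=0.149\pm0.002 .
\end{equation}
For the inverted ordering, the second ratio in Eq.~(\ref{eq:PMNS}) is the relevant one.
Its modulus exceeds 4 for every $\delta_{\rm CP}$, whereas the largest ratio of sides for quarks is $|Y|=2.5$.
Thus, the model requires the normal ordering.
Recent global fits prefer this ordering at $3.8\sigma$ and $3.9\sigma$ \cite{Fit1,Fit2}.

For the normal ordering, $U_{e1}^*U_{e3}$ is the shortest side, so the electron sits at $z_3$.
If the muon sits at $z_2$, the first ratio in Eq.~(\ref{eq:PMNS}) equals $Y$.
That gives $\delta_{\rm CP}\simeq75^\circ$, outside the $3\sigma$ range $124^\circ$--$364^\circ$ of Ref.~\cite{NuFIT}.
If the muon sits at $z_1$, the ratio equals $1-Y$, that is,
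\begin{equation}
\frac{s_{12}s_{23}c_{23}}{c_{12}s_{13}}\,e^{i\delta_{\rm CP}}\simeq c_{23}^2+\frac{V_{us}V_{ts}^*}{V_{ub}V_{tb}^*}.
\label{eq:sumrule}
\end{equation}
This complex sum rule contains no free parameter.
Its right-hand side is $-0.532-2.242i$, and we obtain
\begin{equation}
\sin\theta_{13}=0.145\pm0.006,\qquad \delta_{\rm CP}\simeq257^\circ .
\end{equation}
The error in $\sin\theta_{13}$ comes from uncertainties of about 3\% in each of $\tan\theta_{12}$ and $|Y|$, and that in $\delta_{\rm CP}$ is a few degrees.
The first value agrees with the known reactor angle.
The second is allowed, although it lies above the best fit $(212^{+26}_{-41})^\circ$ \cite{NuFIT}, and Ref.~\cite{Fit1} also favors a value near $180^\circ$.
Future long-baseline experiments can confirm or exclude it.
A different link between $\delta_{\rm CP}$ and the quark unitarity triangle, based on grand unified textures, was proposed in Ref.~\cite{TY}.

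The common radius $\epsilon$ also fixes the lightest neutrino mass.
Comparing the third equation of (\ref{eq:inverse}) in the two sectors, we find at leading order
\begin{equation}
\frac{m_1}{m_2}\simeq\frac{m_u}{m_c}\left|\frac{V_{tb}}{V_{ud}V_{us}}\right|\left|\frac{U_{\mu1}U_{\tau1}}{U_{e3}}\right|\simeq0.011,
\end{equation}
or $m_1\simeq0.09$ meV.

\section{Conclusion}
\label{sec:conclusion}

We have computed the mass matrices of a magnetized $T^2/Z_2$ model with localized FI terms, including the normalization of wavefunctions.
With one pair of Higgs zero-modes, the model reproduces all quark masses, mixing angles and the CP phase.
One unitarity triangle is the Jacobi triangle of the torus within 1\%.
With Dirac neutrinos and a separate doublet for the charged leptons, this gives the sum rule (\ref{eq:sumrule}).
Its modulus agrees with present data, and its phase remains to be tested.

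The quark sector alone has as many parameters as observables.
With leptons, there are 17 parameters for 20 observables.

We have not constructed a complete string model.
The FI coefficients and the two radii were treated as free local parameters, whereas the one-loop $\xi''$ of Ref.~\cite{LNZ} is the same at all fixed points.
Anomaly cancellation and the stabilization of $\tau$ were not addressed.
In addition, a large $\phi$ on a disc of finite size lowers the masses of some vector-like Kaluza-Klein modes.
We have assumed that they remain far above the weak scale, and we have neglected their threshold corrections.
It would be worthwhile to look for a construction which generates the required FI terms and stabilizes $\tau$ near the value (\ref{eq:solution}).

\appendix

\section{Wavefunctions near the origin}
\label{sec:append}

Here we derive Eq.~(\ref{eq:minors}).
For any $n$ functions $g_i$, expansion of the determinants gives the Andr\'eief identity
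\begin{equation}
\det\langle\overline{g_i}g_j\rangle=\frac{1}{n!}\left\langle\left|\det g_i(y_a)\right|^2\right\rangle ,
\label{eq:Andreief}
\end{equation}
where $y_1,\dots,y_n$ are averaged independently over $D_0$.
The addition formula for $\wp$ can be written as
\begin{equation}
\tilde\sigma(y_a)^2\tilde\sigma(y_b)^2\left(\wp(y_b)-\wp(y_a)\right)
=\tilde\sigma(y_a+y_b)\,\tilde\sigma(y_a-y_b)\equiv(y_a^2-y_b^2)\,\Sigma_{ab}.
\end{equation}
Since $f_I=\tilde\sigma^4(\wp-e_J)(\wp-e_K)$, the determinants of the $f_I$ are of Vandermonde type in $\wp(y_a)$.
We find
\begin{align}
f_J(y_1)f_K(y_2)-f_J(y_2)f_K(y_1)&=\Delta_I\,(y_1^2-y_2^2)\,\varphi_I(y_1)\varphi_I(y_2)\,\Sigma_{12},\nonumber\\
\det f_I(y_a)&=\pm\Delta_1\Delta_2\Delta_3\prod_{a<b}(y_a^2-y_b^2)\,\Sigma_{ab}.
\end{align}
The functions $1,z^2,z^4$ are orthogonal on $D_0$.
Applying Eq.~(\ref{eq:Andreief}) to them, we obtain $\langle\prod_{a<b}|y_a^2-y_b^2|^2\rangle=n!\,\kappa_0\cdots\kappa_{n-1}$, where $\kappa_0=1$.
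Hence, Eq.~(\ref{eq:minors}) holds with each $\Gamma$ equal to the mean of $|F|^2$, where
\begin{equation}
F=f_I(y_1),\qquad F=\varphi_I(y_1)\varphi_I(y_2)\,\Sigma_{12},\qquad F=\Sigma_{12}\Sigma_{13}\Sigma_{23},
\end{equation}
for $n=1,2,3$, respectively.
This mean includes the extra weight $\prod_{a<b}|y_a^2-y_b^2|^2$, and it is invariant under the common rotation $y_a\to e^{i\alpha}y_a$.
Each $F$ is holomorphic with $F(0)=1$, so the mean of $F$ is 1.
Therefore, $\Gamma-1$ is the mean of $|F-1|^2$, and
\begin{equation}
1\leq\Gamma\leq1+\left(e^{\max|\ln F|}-1\right)^2 .
\label{eq:Gamma}
\end{equation}

It remains to bound $\ln F$ in the region (\ref{eq:region}), where $q=e^{i\pi\tau}$ satisfies $|q|<0.0316$.
We use
\begin{equation}
e_1=-\frac{\pi^2}{3}(\vartheta_2^4+\vartheta_3^4),\qquad
e_2=\frac{\pi^2}{3}(\vartheta_2^4-\vartheta_4^4),\qquad
e_3=\frac{\pi^2}{3}(\vartheta_3^4+\vartheta_4^4),
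\end{equation}
with $\vartheta_2^4=16q+64q^3+\cdots$, $\vartheta_{3,4}^4=1\pm8q+24q^2\pm32q^3+\cdots$ and $E_2=1-24q^2-72q^4-\cdots$.
They give
\begin{equation}
|e_I|<6.8,\qquad |\Delta_I|<12.7,\qquad |\hat G_2|<0.8 .
\end{equation}
Every nonzero lattice vector satisfies $|m+n\tau|\geq1$ and $|m+n\tau|^2\geq\frac34\max(m^2,n^2)$.
Thus, for $k\geq2$, the sums $G_{2k}=\sum'(m+n\tau)^{-2k}$ obey $|G_{2k}|\leq\frac{128}{9}\sum_{j\geq1}j^{-3}<18$.
The expansions
\begin{equation}
\wp(z)-\frac{1}{z^2}=\sum_{k\geq2}(2k-1)G_{2k}z^{2k-2},\qquad
\ln\frac{\sigma(z)}{z}=-\sum_{k\geq2}\frac{G_{2k}}{2k}z^{2k},
\end{equation}
then lead to $|\wp-z^{-2}|<0.27$ for $|z|\leq0.07$, and $|\ln(\sigma/z)|\leq4.6|z|^4$ for $|z|\leq0.14$.

Now we write $\varphi_I=(\sigma/z)^2e^{-\hat G_2z^2}(1+w)$, where $w=z^2(\wp-z^{-2}-e_I)$ and $|w|\leq7.07|z|^2<0.035$.
Using $|\ln(1+w)-w|\leq|w|^2/(2-2|w|)$, we obtain on $D_0$
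\begin{equation}
\left|\ln\varphi_I+(e_I+\hat G_2)z^2\right|\leq(0.05+0.27+0.13)|z|^2\leq0.5\,\epsilon^2 .
\end{equation}
Hence, $|\ln\varphi_I|\leq8.1\epsilon^2$.
Because $e_J+e_K=-e_I$, we also have $|\ln f_I|\leq(6.8+1.6+1)\epsilon^2$.
Finally, $|y_a+y_b|^4+|y_a-y_b|^4\leq16\epsilon^4$ gives
\begin{equation}
|\ln\Sigma_{ab}|\leq2|\hat G_2|\epsilon^2+4.6\times16\,\epsilon^4<2\epsilon^2 .
\end{equation}
Thus, $\max|\ln F|$ is at most $9.4\epsilon^2$, $18.2\epsilon^2$ and $6\epsilon^2$ for $n=1,2,3$, respectively.
Inserting $\epsilon^2\leq0.0049$ into Eq.~(\ref{eq:Gamma}), we obtain the bounds in Eq.~(\ref{eq:minors}).

\end{document}
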